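# A short proof of the monomial basis theorem for Feigin–Stoyanovsky type subspaces of type $D_\ell^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranović proved that the monomials satisfying certain difference and initial conditions form a basis of the Feigin–Stoyanovsky type subspace of each level 2 standard $D_4^{(1)}$-module. We give a short proof that treats all monomials and all highest weights alike. It works without change for $D_\ell^{(1)}$, for every $\ell\ge4$ and every level.

## 1. The theorem

Let $\mathfrak g$ be of type $D_\ell$, with $\ell=n+1\ge 4$, Cartan subalgebra $\mathfrak h$ and affinization $\tilde{\mathfrak g}$. In an orthonormal basis $\epsilon_0,\dots,\epsilon_n$, the simple roots are $\alpha_i=\epsilon_{i-1}-\epsilon_i$ for $1\le i\le n$, and $\alpha_{n+1}=\epsilon_{n-1}+\epsilon_n$.

A *colour* is an integer $c\in[1,2n]$, and its opposite is $\bar c=2n+1-c$. For $r\le n$ put $\gamma_r=\epsilon_0+\epsilon_r$ and $\gamma_{\bar r}=\epsilon_0-\epsilon_r$. Let $x_c$ be a root vector for $\gamma_c$, and let $V=\mathfrak g_1$ be the span of the $x_c$. The elements $u(m)=u\otimes t^m$, $u\in V$, span a commutative subalgebra $\tilde V$ of $\tilde{\mathfrak g}$.

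Let $L(\Lambda)$ be the standard module with highest weight $\Lambda=\sum k_i\Lambda_i$, highest weight vector $v_\Lambda$ and level
$$k=k_0+k_1+2(k_2+\dots+k_{n-1})+k_n+k_{n+1}\ge1 .$$
Its Feigin–Stoyanovsky type subspace is $W(\Lambda)=U(\tilde V)v_\Lambda$. It is spanned by the vectors $x^av_\Lambda$, where
$$x^a=\prod_{j\ge1}\prod_c x_c(-j)^{a_c(j)},\qquad a(j)\in\mathbb Z_{\ge0}^{2n},\qquad a(j)=0\text{ for }j\gg0 .$$
We adjoin to every exponent $a$ a term $a(0)$ that depends only on $\Lambda$:
$$a_r(0)=a_{\bar r}(0)=k_r\quad(1\le r<n),\qquad a_{\bar n}(0)=k_n,\qquad a_n(0)=k_{n+1}.$$
Call $a$ *admissible* if for all $j\ge0$
$$\sum_{i\ge c}a_i(j)+\sum_{i<c}a_i(j+1)\le k\qquad(c\ne1,\bar n),\tag{I$_c$}$$
$$\sum_{i\ge c,\ i\ne\bar c}a_i(j)+\sum_{i\le c,\ i\ne\bar c}a_i(j+1)\le k\qquad(\text{all }c).\tag{II$_c$}$$

**Theorem.** *The vectors $x^av_\Lambda$ with $a$ admissible form a basis of $W(\Lambda)$.*

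Our colours $r,\bar r$ are called $\gamma_{r+1},\gamma_{\underline{r+1}}$ in [B]. For $j\ge1$, (I) consists of the difference conditions 1), 5) of [B, §§9, 13], and (II) consists of 2), 3), 4), 6). For $j=0$ we get the initial conditions of [B], with $a(0)$ recording the "imaginary factors of degree zero" used there. So the case $\ell=4$, $k=2$ is the main theorem of [B].

### Previous results

Primc [P1] found monomial bases for $\Lambda=\Lambda_0$ in all classical types. Baranović [B] proved the Theorem for $k=1$ and for $(\ell,k)=(4,2)$, and left independence open for $\ell>4$ at level 2. Hers is the only earlier proof of the level 2 theorem that I know.

Baranović, Jerković and Trupčević [BJT] proved spanning for $\ell=4$ and all $k$, treating the ten difference conditions one at a time. They also showed that an admissible monomial of level 3 need not factor into admissible monomials of lower level. The independence proofs for types $A$ [T] and $C$ [BPT] rely on such a factorization.

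### What is new

The proof in [B] first settles level 1 by cutting monomials into blocks of several kinds. It then splits level 2 monomials into level 1 monomials. The exceptional monomials, which do not split, need a case check special to $D_4$, and $\Lambda_2$ needs a further argument. We replace all of this by two arguments.

* **Spanning** (§3). One substitution in the relation $u(z)^{k+1}=0$ gives all difference and initial conditions.
* **Independence** (§§4–5). We build a polynomial with a prescribed leading monomial out of Clifford multiplications, adding one pair of opposite colours at a time. Admissibility says exactly that there are enough tensor factors to do so.

To my knowledge the Theorem itself is new for $k\ge2$, $(\ell,k)\ne(4,2)$.

We use three standard facts: the lattice construction recalled in §2; complete reducibility of integrable modules in category $\mathcal O$ [K, Ch. 10]; and the fact that the Clifford algebra of a nondegenerate form on $\mathbb C^{2m}$ is the algebra of $2^m\times2^m$ matrices. No result of [B] or [BJT] is used.

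Some ideas are borrowed. Proving independence with intertwining operators [DL] and a simple current goes back to [G, CLM, P2]. Realizing $L(\Lambda_r)$ in a product of two spinor modules is as in [B]. Reading a basis from leading monomials of matrix coefficients is the method of essential monomials [FFL].

## 2. Spinors in the lattice construction

Let $P$ be the weight lattice. Let $\mathbb C\{P\}$ have basis $e^\mu$, $\mu\in P$, and product
$$e^\lambda e^\mu=\exp\Big(\pi \mathrm i\sum_{i<j}\lambda_i\mu_j\Big)e^{\lambda+\mu}.$$
On the root lattice the commutator is $(-1)^{\langle\lambda,\mu\rangle}$. Let $M(1)$ be the Fock space of the Heisenberg algebra of $\mathfrak h$. By the Frenkel–Kac–Segal construction (see [LL, Ch. 6]), $L=M(1)\otimes\mathbb C\{P\}$ is the direct sum of the four level 1 standard modules, with
$$x_\alpha(z)=\sum_m x_\alpha(m)z^{-m-1}=E^-_\alpha(z)E^+_\alpha(z)\,e^\alpha z^\alpha,\qquad E_\alpha^{\pm}(z)=\exp\Big(\mp\sum_{m>0}\frac{\alpha(\pm m)}{m}z^{\mp m}\Big).$$
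Here $e^\alpha$ acts by left multiplication, $z^\alpha e^\mu=z^{\langle\alpha,\mu\rangle}e^\mu$, and
$$E^+_\lambda(z_1)E^-_\mu(z_2)=(1-z_2/z_1)^{\langle\lambda,\mu\rangle}E^-_\mu(z_2)E^+_\lambda(z_1).\tag{1}$$
We ignore multiples of the imaginary root in highest weights, since they do not affect $W(\Lambda)$.

The formula shows that $x_\alpha(m)e^\mu=0$ for $m\ge-\langle\alpha,\mu\rangle$, and that $x_\alpha(m)e^\mu\in\mathbb C^\times e^{\mu+\alpha}$ for $m=-\langle\alpha,\mu\rangle-1$. Put $\mathbf 1=e^0$, and let $T$ be right multiplication by $e^{\epsilon_0}$. Then
$$x_\alpha(m)T=T\,x_\alpha(m+\langle\alpha,\epsilon_0\rangle).\tag{2}$$
On tensor powers of $L$ we write $T$ for $T\otimes\dots\otimes T$, so (2) still holds.

By (1), $x_c(z_1)x_{c'}(z_2)$ is $(z_1-z_2)^{\langle\gamma_c,\gamma_{c'}\rangle}$ times a normally ordered product. Hence $x_c(z)x_{c'}(z)=0$ unless $c'=\bar c$. Since $\gamma_r+\gamma_{\bar r}=2\epsilon_0$, we can rescale the $x_{\bar r}$ so that $x_r(z)x_{\bar r}(z)$ is independent of $r$. For $u=\sum u_cx_c$ this gives, on $L$,
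$$u(z)^2=2q(u)\,x_1(z)x_{\bar1}(z),\qquad q(u)=\sum_{r=1}^nu_ru_{\bar r}.\tag{3}$$

Let $S\subset L$ be the span of the $e^\mu$ with $\mu=\frac12(\epsilon_0\pm\epsilon_1\pm\dots\pm\epsilon_n)$. Let $V$ act on $S$ by
$$us=T^{-1}u(-1)s .$$
Up to nonzero scalars, $x_r$ changes the sign of $\epsilon_r$ from $-$ to $+$, and $x_{\bar r}$ changes it from $+$ to $-$. Each kills the remaining basis vectors.

The coefficient of $z$ in $u(z)^2s$ is $2u(-2)u(-1)s=2T^2u(us)$. So (3) gives $u^2=q(u)K$ on $S$, where $K=x_1x_{\bar1}+x_{\bar1}x_1$. The operator $K$ is diagonal and invertible. It commutes with every $u$ such that $q(u)\neq0$, hence with all $x_c$, so it is a scalar. Rescale $T$ so that $K=1$. Then $S$ is a Clifford module: $u^2=q(u)$.

Put $D(u)=T^{-1}\exp u(-1)$. On tensor powers it acts factor by factor. The operator $u(-1)$ kills $T\mathbf 1$, $TS$ and $T^2\mathbf 1$. Together with (3), this gives a constant $\kappa\ne0$ such that, for $s\in S$,
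$$D(u)T\mathbf 1=\mathbf 1,\qquad D(u)s=us+T^{-1}s,\qquad D(u)\mathbf 1=\kappa\, q(u)\,T\mathbf 1+(\text{degree}\le1\text{ in }u).\tag{4}$$

A *$\tilde V$-map* is a linear endomorphism of a tensor power of $L$ that commutes with $\tilde V$.

**Lemma 1.** *For each $s\in S$, some $\tilde V$-map sends $\mathbf 1$ to $s$. For each $\xi\in S^*$, some $\tilde V$-map sends every $s\in S$ to $\xi(s)T\mathbf 1$.*

*Proof.* For $e^\nu\in S$ and $h\in M(1)$, define the intertwining operator
$$\mathcal Y(z)(h\otimes e^\mu)=e^{\pi \mathrm i\langle\nu,\mu\rangle}z^{\langle\nu,\mu\rangle}\,E^-_\nu(z)E^+_\nu(z)h\otimes e^\mu e^\nu .$$
We have $\langle\gamma_c,\nu\rangle\in\{0,1\}$. By (1), both $x_c(z_1)\mathcal Y(z_2)$ and $\mathcal Y(z_2)x_c(z_1)$ equal $(z_1-z_2)^{\langle\gamma_c,\nu\rangle}$ times the same normally ordered product. So the coefficients of $\mathcal Y$ are $\tilde V$-maps.

The coefficient of $z^0$ sends $\mathbf 1$ to $e^\nu$. For $e^\mu\in S$ we have $\langle\nu,\mu\rangle\ge(1-n)/4$, with equality exactly when $\mu=\epsilon_0-\nu$. So the coefficient of $z^{(1-n)/4}$ sends $e^{\epsilon_0-\nu}$ into $\mathbb C^\times T\mathbf 1$ and kills the other basis vectors of $S$. Now take linear combinations. ∎

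A *gate* is a weight-preserving endomorphism of some $S^{\otimes w}$ that extends to a $\tilde V$-map of $L^{\otimes w}$. Permutations of the factors are gates. So are compositions and tensor products of gates.

For $1\le r\le n$, let $V_r$ be the span of the $x_c$ with $r\le c\le\bar r$. Let $S_r$ be the span of the $e^\mu\in S$ in which $\epsilon_1,\dots,\epsilon_{r-1}$ have sign $+$. By dimension, $S_r$ is the unique irreducible module over the Clifford algebra of $V_r$.

**Lemma 2.** *Let $2\le r<n$. There are a nondegenerate form $\beta_r:S_r\otimes S_r\to\mathbb C$ and a nondegenerate tensor $\Omega_r\in S_r\otimes S_r$ such that:*

1. *$\beta_r(\Omega_r)=1$, and $(u\otimes u)\Omega_r=q(u)\Omega_r$ for $u\in V_r$;*
2. *$\Omega_r$ is a highest weight vector of weight $\Lambda_r$ in $L\otimes L$;*
3. *some gate $\Pi_r$ acts on $S_r\otimes S_r$ by $v\mapsto\beta_r(v)\Omega_r$.*

*Proof.* The transposed operators make $S_r^*$ a Clifford module, necessarily isomorphic to $S_r$. So the forms with $\beta(us,s')=\beta(s,us')$ for all $u\in V_r$ make up a line, spanned by a nondegenerate form $\beta_r$. Put $\Omega_r=(\dim S_r)^{-1}\sum s_i\otimes s^i$, where $(s_i)$ and $(s^i)$ are dual bases. If $q(u)\neq0$, then $(us_i)$ and $(us^i/q(u))$ are also dual bases. This gives part 1 for such $u$, and so for all $u$.

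Let $\mathfrak k\subset\mathfrak g$ be the semisimple subalgebra with simple roots $\alpha_{r+1},\dots,\alpha_{n+1}$. It preserves $V_r$ and $S_r$, and commutes with $T$. It therefore preserves the line $\mathbb C\beta_r$, so $\beta_r$ and $\Omega_r$ are $\mathfrak k$-invariant. The root vectors of $\tilde{\mathfrak g}$ for $\alpha_0,\dots,\alpha_r$ kill $S_r$. Hence every $\mathfrak k$-highest weight vector in $S_r\otimes S_r$ is $\tilde{\mathfrak g}$-highest. Since $\Omega_r$ has level 2 and $\mathfrak h$-weight $\epsilon_0+\dots+\epsilon_{r-1}$, part 2 follows.

Choose linearly independent $\mathfrak k$-highest weight vectors that generate $\ker\beta_r$. Together with $\Omega_r$, they are linearly independent $\tilde{\mathfrak g}$-highest weight vectors in the completely reducible module $L\otimes L$. The irreducible submodules they generate therefore form a direct sum. So there is a $\tilde{\mathfrak g}$-projection $\Pi_r$ of $L\otimes L$ onto $U(\tilde{\mathfrak g})\Omega_r$ that kills $\ker\beta_r$.

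The image of $\Pi_r$ lies in $(L(\Lambda_n)\oplus L(\Lambda_{n+1}))^{\otimes2}$. In that module, $S\otimes S$ consists of all top-degree vectors on which $\epsilon_0$ acts by $1$. So $\Pi_r$ preserves $S\otimes S$ and restricts to a gate. ∎

Let $s_\pm$ be the two basis vectors of $S_n$, labelled by the sign of $\epsilon_n$. The vectors $\mathbf 1,T\mathbf 1,s_-,s_+$ are highest weight vectors of weights $\Lambda_0,\Lambda_1,\Lambda_n,\Lambda_{n+1}$. Put
$$v_n=s_-^{\otimes k_n}\otimes s_+^{\otimes k_{n+1}},\qquad v_r=\Omega_r^{\otimes k_r}\otimes v_{r+1}\quad(2\le r<n).$$
By complete reducibility we may take
$$v_\Lambda=\mathbf 1^{\otimes k_0}\otimes(T\mathbf 1)^{\otimes k_1}\otimes v_2\in L^{\otimes k}.$$

## 3. Spanning

Put $X_{2nj+c}=x_c(-j)$ for $j\in\mathbb Z$, and give this variable degree $j$. Order monomials and Laurent monomials lexicographically: $X^b>X^{b'}$ if $b_i>b'_i$ at the least index $i$ where they differ.

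For $p=2nj+c$, let $p^*$ be the unique index of colour $\bar c$ between $p$ and $p+2n$. The left sides of (I$_c$) and (II$_c$) are the sums of the exponents over the *windows*
$$\text{(I)}\quad J=[p,p+2n-1],\qquad\qquad\text{(II)}\quad J=[p,p+2n]\setminus\{p^*\}.$$
The restriction $c\ne1,\bar n$ in (I) says that $p^*\ne p+2n-1$.

**Lemma 3.** *Let $X^\sigma$ be a product of $k+1$ variables from a window $J$. On $L^{\otimes k}$ it equals a linear combination, finite on each vector, of greater monomials of the same degree.*

*Proof.* Let $t_i$, $i\in\mathbb Z$, be indeterminates ordered like the $X_i$. Put $\mathbb K=\mathbb C(t_i:i\in J)$, and extend the leading monomial map $\operatorname{lm}$ multiplicatively to $\mathbb K^\times$. We seek $\zeta,\eta_i\in\mathbb K^\times$ with
$$\eta_{i+2n}=\zeta\eta_i\quad(i\in\mathbb Z),\qquad \eta_i=t_i\quad(i\in J),\qquad q(u)=0\ \text{ for }u=\sum_{c=1}^{2n}\eta_cx_c .$$
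Opposite colours lie symmetrically in each of the intervals $[p,p^*]$ and $[p^*+1,p+2n-1]$. Let $Q_1$ and $Q_2$ be the sums of $\eta_i\eta_{i'}$ over the symmetric pairs $i<i'$ in the first and second interval. The sum $i+i'$ is larger by $2n$ in the second interval, so $q(u)=0$ is equivalent to $\zeta Q_1+Q_2=0$.

In case (I), take $\zeta=-Q_2/Q_1$. Then $\operatorname{lm}Q_1=t_pt_{p^*}$, so $\operatorname{lm}\eta_{p+2n}=(\operatorname{lm}Q_2)/t_{p^*}<1$.

In case (II), take $\zeta=t_{p+2n}/t_p$ and $\eta_{p^*}=-Q_1'/t_p-Q_2/t_{p+2n}$, where $Q_1'$ is $Q_1$ without its term $\eta_p\eta_{p^*}$. Then $\operatorname{lm}\eta_{p^*}<t_{p^*}$.

In both cases, $t_p$ has exponent $-1$ in $\operatorname{lm}\zeta$, and exponent at most $0$ in $\operatorname{lm}\eta_i$ for $p<i\le p+2n$. Hence $\operatorname{lm}\eta_i<1$ for $i>p+2n$. For $i<p$, the element $\eta_i$ involves only variables later than $t_i$. Thus $\operatorname{lm}\eta_i\le t_i$ for all $i$.

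Extend scalars to $\mathbb K$. By (3), $u(z)^2=0$ on $L$, so $u(z)^{k+1}=0$ on $L^{\otimes k}$. Since $\sum_i\eta_iX_i=\sum_j\zeta^ju(-j)$, we get
$$\sum_b\frac{\eta^b}{b!}X^b=0,\qquad b!=\prod_i b_i!,$$
summed over the monomials with $k+1$ factors and the same degree as $X^\sigma$. Here $\eta^\sigma=t^\sigma$, while $\operatorname{lm}\eta^b\le t^b<t^\sigma$ whenever $X^b<X^\sigma$. Apply a $\mathbb C$-linear functional on $\mathbb K$ that is $1$ on $t^\sigma$ and vanishes on the subspace of elements with smaller leading monomial. ∎

The initial conditions follow from the same lemma. Form $v'$ from $v_\Lambda$ by interchanging $\mathbf 1\leftrightarrow T\mathbf 1$ and $s_+\leftrightarrow s_-$, keeping the factors $\Omega_r$. Put $v=T^{-1}v'$. By (2), $u(m)v=0$ for $m>0$, and $\exp(u(0))v=D(u)v'$.

By (4), the lexicographically leading terms of $D(u)$ on the factors of $v'$ are, up to nonzero scalars,
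$$T\mathbf 1\mapsto\mathbf 1,\qquad \mathbf 1\mapsto u_1u_{\bar1}T\mathbf 1,\qquad s_+\mapsto u_{\bar n}s_-,\qquad s_-\mapsto u_ns_+,\qquad\Omega_r\mapsto u_ru_{\bar r}\Omega_r .$$
For the last one, note that $D(u)\Omega_r$ has degree 2, does not involve $u_1,\dots,u_{r-1}$, and has quadratic part $q(u)\Omega_r$ when $u\in V_r$. Consequently $Z=\prod_cx_c(0)^{a_c(0)}$ sends $v$ to a nonzero multiple of $v_\Lambda$, and every greater monomial in the $x_c(0)$ kills $v$.

Suppose $a$ is not admissible. Then $x^aZ$ has a divisor as in Lemma 3, so $x^aZv$ is a combination of vectors $X^bv$ with $X^b>x^aZ$ of the same degree. By what we have just shown, $X^bv=0$ unless $X^b=x^{a'}Z$ with $x^{a'}>x^a$. So $x^av_\Lambda$ is a combination of vectors $x^{a'}v_\Lambda$ with $x^{a'}>x^a$ of the same degree. There are finitely many $x^a$ of each degree, so the admissible vectors span $W(\Lambda)$.

## 4. A polynomial with prescribed leading monomial

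Fix an admissible $a$, and $N$ such that $a(j)=0$ for $j>N$. Take indeterminates $y_{c,j}$, $1\le j\le N$, and write $y^b=\prod y_{c,j}^{b_c(j)}$. Put
$$|b(j)|=\sum_cb_c(j),\qquad h_r(y^b)=\sum_{j}j\,\big(b_{\bar r}(j)-b_r(j)\big).$$
Define a multiplicative total order $\succ$ by comparing the vectors
$$(|b(1)|,\dots,|b(N)|,\ h_1(y^b),\dots,h_{n-1}(y^b))$$
lexicographically, and breaking ties by the order of §3. From now on, leading monomials are taken with respect to $\succ$.

### Circuits

An *$r$-box of width $w$* is a map $G:S_r^{\otimes d}\to S_r^{\otimes d'}$, with $d,d'\le w$, presented as
$$G(v)=(\mathrm{id}^{\otimes d'}\otimes\xi_1\otimes\dots\otimes\xi_{w-d'})\ \Gamma\ (v\otimes s_1\otimes\dots\otimes s_{w-d}).$$
Here $\Gamma$ is a gate, the $s_i\in S_r$ are the *vectors* of the box, and the $\xi_i\in S_r^*$ are its *covectors*. A gate preserves $S_r^{\otimes w}$ because it preserves weights. Since permutations are gates, the positions of the tensor factors do not matter.

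An *$r$-circuit* consists of a *source* $v\in S_r^{\otimes d_0}$ and $r$-boxes $G_j:S_r^{\otimes d_j}\to S_r^{\otimes d_{j+1}}$ for $0\le j\le N$, with $d_{N+1}=0$. Its *value* is the polynomial
$$f=G_N\,y_N^{\otimes d_N}\,G_{N-1}\cdots G_1\,y_1^{\otimes d_1}\,G_0\,v,\qquad\text{where } y_j=\sum_{c=r}^{\bar r}y_{c,j}x_c .$$
It is homogeneous of degree $d_j$ in $y_j$. One may picture the tensor factors as wires that start at vectors, end at covectors, and are multiplied by $y_j$ between boxes $j-1$ and $j$.

### Admissibility as a count of vectors and covectors

Put
$$d_j^r=\sum_{c=r}^{\bar r}a_c(j),\qquad m_j^r=\min\big(a_r(j),a_{\bar r}(j)\big),\qquad w_j^r=k-\sum_{i<r}\big(a_{\bar i}(j)+a_i(j+1)\big).$$
For $1\le r<n$, conditions (I$_{r+1}$) and (II$_r$) together say
$$w_j^{r+1}-d_j^{r+1}\ \ge\ a_r(j)-m^r_j.\tag{5}$$
Conditions (I$_{\bar r}$) and (II$_{\bar r}$) together say
$$w_j^{r+1}-d_{j+1}^{r+1}\ \ge\ a_{\bar r}(j+1)-m^r_{j+1}.\tag{6}$$
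The remaining conditions (II$_n$) and (II$_{\bar n}$) say
$$w_j^n\ \ge\ a_c(j)+a_c(j+1)\qquad(c=n,\bar n).\tag{7}$$
By (5) and (6),
$$w_j^r\ge \max(d_j^r,d^r_{j+1})\qquad(2\le r\le n).\tag{8}$$

Let $Y_r$ be the part of $y^a$ with colours in $[r,\bar r]$, and put $Y_r'=Y_r\big/\prod_{j=1}^N(y_{r,j}y_{\bar r,j})^{m_j^r}$.

**Proposition.**

* **(A$_r$)** *For $2\le r\le n$, there is an $r$-circuit with source $v_r$ and widths $w_j^r$ whose value has leading monomial $Y_r$.*
* **(B$_r$)** *For $1\le r<n$, there is an $r$-circuit with source $v_{r+1}$ and widths $w_j^r-m_j^r-m^r_{j+1}$ whose value has leading monomial $Y'_r$.*

*Proof.* We prove A$_n$, and then A$_n\Rightarrow{}$B$_{n-1}\Rightarrow{}$A$_{n-1}\Rightarrow\dots\Rightarrow{}$A$_2\Rightarrow{}$B$_1$.

**Step 1: A$_n$.** By (7) and (8),
$$\max\big(a_n(j),a_{\bar n}(j+1)\big)+\max\big(a_{\bar n}(j),a_n(j+1)\big)\le w_j^n .$$
So there is a box $G_j$ of width $w_j^n$ that sends
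$$s_-^{\otimes a_{\bar n}(j)}\otimes s_+^{\otimes a_n(j)}\ \longmapsto\ s_+^{\otimes a_{\bar n}(j+1)}\otimes s_-^{\otimes a_n(j+1)}:$$
adjoin vectors $s_\pm$, permute, and contract the surplus factors. Up to nonzero scalars, $y_js_+=y_{\bar n,j}s_-$ and $y_js_-=y_{n,j}s_+$. So the value is a nonzero multiple of $Y_n$.

**Step 2: A$_{r+1}\Rightarrow{}$B$_r$, by lengthening wires.** Put $p_j=a_r(j)-m_j^r$ and $\bar p_j=a_{\bar r}(j)-m_j^r$. Both vanish for $j=0$ and $j=N+1$.

Take a circuit as in A$_{r+1}$, with boxes $G_j$, gates $\Gamma_j$ and value $f$. Regard it as an $r$-circuit, extending its covectors by zero on the basis vectors of $S_r$ outside $S_{r+1}$. For $1\le j\le N$ make the following replacements, which are possible by (5) and (6):

* replace $p_j$ of the vectors $s$ of $G_j$ by $y_jx_{\bar r}s$;
* replace $\bar p_j$ of the covectors $\xi$ of $G_{j-1}$ by $\xi x_ry_j$.

The resulting polynomial $\tilde f$ is again the value of an $r$-circuit. Indeed, $x_{\bar r}s$ is a new vector of box $j-1$. It bypasses that gate, is multiplied by $y_j$, and enters box $j$ in the place of $s$. Dually, the factor formerly contracted with $\xi$ leaves box $j-1$, is multiplied by $y_j$, bypasses the gate of box $j$, and is contracted with the new covector $\xi x_r$. The new widths are
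$$w_j^{r+1}+\bar p_j+p_{j+1}=w_j^r-m_j^r-m_{j+1}^r .$$

To find the leading monomial, let $H$ act on $S_r$ by $1$ on $S_{r+1}$ and by a parameter $\tau$ on the other basis vectors. The substitution $y_j\mapsto H^{-j}y_jH^j$ multiplies $y_{r,j}$ by $\tau^j$ and $y_{\bar r,j}$ by $\tau^{-j}$. It therefore multiplies $y^b$ by $\tau^{-h_r(y^b)}$.

Under this substitution, the replaced vectors and covectors become
$$\tau^{j}H^{-j}(y_jx_{\bar r}s)\qquad\text{and}\qquad\tau^{-j}(\xi x_ry_j)H^j .$$
These scalars multiply to $\tau^{-h_r(Y'_r)}$. The source and the unreplaced vectors and covectors are fixed by $H$. So every factor entering $\Gamma_j$ carries $H^{-j}$, and every factor leaving it carries $H^{j+1}$. Since gates preserve weights, $\Gamma_j$ commutes with $\mathbf H=H\otimes\dots\otimes H$. Thus, apart from the scalar $\tau^{-h_r(Y'_r)}$, the substitution just replaces each $\Gamma_j$ by $\mathbf H\Gamma_j$.

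The expression with the operators $\mathbf H\Gamma_j$ is polynomial in $\tau$. At $\tau=0$, $H$ is the projection onto $S_{r+1}$, and
$$\mathbf H\Gamma_j=\mathbf H\Gamma_j\mathbf H,\qquad Hy_jH=y_j'H,\qquad Hy_jx_{\bar r}s=y_{r,j}\,s,\qquad \xi x_ry_jH=y_{\bar r,j}\,\xi,$$
where $y'_j$ is the $V_{r+1}$-component of $y_j$. So at $\tau=0$ the expression equals
$$f\cdot\prod_jy_{r,j}^{\,p_j}\,y_{\bar r,j}^{\,\bar p_j}\ne0 .$$
This is therefore the sum of the terms of $\tilde f$ with the largest $h_r$. All monomials of $\tilde f$ have the same degrees $|b(j)|$, and $h_1,\dots,h_{r-1}$ vanish on them. Hence $\tilde f$ has leading monomial $Y'_r$.

**Step 3: B$_r\Rightarrow{}$A$_r$ for $2\le r<n$, by inserting pairs.** Write $\beta,\Omega,\Pi,m_j$ for $\beta_r,\Omega_r,\Pi_r,m_j^r$, and regard $\Omega$ as a map $\mathbb C\to S_r^{\otimes2}$. For any $r$-box $G$ of width $w$, Lemma 2 gives three rules.

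1. $G\otimes\Omega\beta$ is a box of width $w+2$. Tensor the gate with $\Pi$.
2. If $G$ has a vector $s$, then $G\otimes\beta$ is a box of width $w+1$ with one vector fewer. Choose $\xi'$ with $(\mathrm{id}\otimes\xi')\Omega=s$, and use $\beta(\,\cdot\,)s=(\mathrm{id}\otimes\xi')\Pi(\,\cdot\,)$.
3. If $G$ has a covector $\xi$, then $G\otimes\Omega$ is a box of width $w+1$ with one covector fewer. Choose $s'$ with $\beta(\,\cdot\otimes s')=\xi$, and use $\xi(\,\cdot\,)\Omega=\Pi(\,\cdot\otimes s')$.

Take a circuit as in B$_r$, with boxes $G_j$ and value $f$. The numbers of vectors and covectors of $G_j$ are respectively
$$(w_j^r-d_j^r)+(m_j-m_{j+1})\qquad\text{and}\qquad(w_j^r-d_{j+1}^r)+(m_{j+1}-m_j).$$
By (8), we can apply rule 2 (if $m_j\ge m_{j+1}$) or rule 3 (otherwise) $|m_j-m_{j+1}|$ times. Then apply rule 1 another $\min(m_j,m_{j+1})$ times. This shows that
$$\big(\Omega^{\otimes m_{j+1}}\beta^{\otimes m_j}\big)\otimes G_j$$
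is a box of width $w_j^r$. Use these boxes with the source $\Omega^{\otimes m_0}\otimes v_{r+1}=v_r$. By part 1 of Lemma 2, the value is $f\prod_{j=1}^Nq(y_j)^{m_j}$. The leading monomial of $q(y_j)$ is $y_{r,j}y_{\bar r,j}$, so the value has leading monomial $Y_r$. ∎

## 5. Linear independence

Take a circuit as in B$_1$, with boxes $G_j$ and value $f$. Put $m_j=m_j^1$, $d_j=|a(j)|-2m_j$ and $l_j=k-d_j-m_j$. Then $G_j:S^{\otimes d_j}\to S^{\otimes d_{j+1}}$ has width $k-m_j-m_{j+1}$. So it has $l_j-m_{j+1}$ vectors and $l_{j+1}-m_j$ covectors.

Define two embeddings $S^{\otimes d_j}\to L^{\otimes k}$:
$$\iota_j(v)=\mathbf 1^{\otimes l_j}\otimes(T\mathbf 1)^{\otimes m_j}\otimes v,\qquad \iota'_j(v)=(T\mathbf 1)^{\otimes l_j}\otimes\mathbf 1^{\otimes m_j}\otimes v .$$
Note that $\iota_0(v_2)=v_\Lambda$. There are $\tilde V$-maps $\Phi_j$ of $L^{\otimes k}$ with
$$\Phi_j\,\iota_j=\iota'_{j+1}\,G_j.\tag{9}$$
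To construct $\Phi_j$, use Lemma 1 to turn $l_j-m_{j+1}$ of the factors $\mathbf 1$ into the vectors of $G_j$, and apply an extension of the gate. Then apply the maps of Lemma 1 attached to the covectors, which produces $l_{j+1}-m_j$ new factors $T\mathbf 1$. Finally, permute the factors.

By (4),
$$D(y_j)\,\iota'_j=(\kappa\, q(y_j))^{m_j}\ \iota_j\,y_j^{\otimes d_j}+(\text{terms of degree}<|a(j)|\text{ in }y_j).\tag{10}$$
Put $\Psi=\Phi_NT^{-1}\Phi_{N-1}\cdots\Phi_1T^{-1}\Phi_0$. By (2),
$$\sum_b\frac{y^b}{b!}\,\Psi x^bv_\Lambda=\Psi\exp\Big(\sum_{j=1}^Ny_j(-j)\Big)v_\Lambda=\Phi_ND(y_N)\Phi_{N-1}\cdots\Phi_1D(y_1)\Phi_0\,v_\Lambda,$$
where $b$ runs over the exponents with $b(j)=0$ for $j>N$.

On the right, take the part of highest degree in $y_1$, then its part of highest degree in $y_2$, and so on. By (9) and (10), the result is
$$f\cdot\prod_{j=1}^N(\kappa\, q(y_j))^{m_j}\cdot(T\mathbf 1)^{\otimes k}.$$
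Its leading monomial is $Y_1'\prod_j(y_{1,j}y_{\bar1,j})^{m_j}=y^a$. Hence, among these exponents $b$,
$$\Psi x^av_\Lambda\ne0,\qquad\qquad\Psi x^bv_\Lambda=0\quad\text{whenever }y^b\succ y^a.\tag{11}$$

Now suppose that $\sum_bc_b\,x^bv_\Lambda=0$ is a nontrivial finite relation among admissible vectors. Choose $N$ so that every exponent in it vanishes for $j>N$. Let $y^a$ be the $\succ$-least monomial with $c_a\ne0$, and apply the operator $\Psi$ built for $a$. By (11), $c_a\Psi x^av_\Lambda=0$ while $\Psi x^av_\Lambda\neq0$, a contradiction. Together with §3, this proves the Theorem. ∎
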